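\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\scr}{\mathsf{S}}
\newcommand{\One}{\mathbf{1}}
\newcommand{\bw}{\overline{w}}
\newcommand{\by}{\overline{y}}
\newcommand{\bQ}{\overline{Q}}
\newcommand{\Ctwo}[1]{\overline{A}(#1)}
\DeclareMathOperator{\gr}{gr}
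\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ker}{Ker}

\title[Vertex algebras of complex reflection groups]{Construction and simplicity of the
$\calN=2$ vertex algebras of the complex reflection groups $G(m,1,n)$ and $G(m,m,n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct the $\calN=2$ vertex algebras predicted by Bonetti, Meneghelli and Rastelli for
$G(m,1,n)$ and $G(m,m,n)$ in all ranks, and for five exceptional non-real reflection groups.
Each is the kernel of screening operators on a $\beta\gamma bc$-system. We prove that it is simple
and generated by the superconformal currents and the predicted chiral and antichiral fields.
For $G(m,1,n)$ we also show that $(V\oplus V^*)/G$ is an irreducible component of the
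associated variety.
\end{abstract}

\section{Introduction}

For a complex reflection group $G\subset GL(V)$ with degrees $d_1,\dots,d_r$, Bonetti, Meneghelli
and Rastelli \cite{BMR} conjectured that there is a simple vertex superalgebra $\calW_G$ inside
$r$ copies of the $\beta\gamma bc$-system with the following properties. It contains an $\calN=2$
superconformal algebra of central charge $-3\sum_i(2d_i-1)$. It has a chiral and an antichiral
generator of conformal weight $d_i/2$ for each $i$. It is finitely strongly generated, and its
associated variety is $(V\oplus V^*)/G$. For a Weyl group, $\calW_G$ is expected to be the vertex
algebra attached in \cite{BLL} to four-dimensional $\calN=4$ Yang-Mills theory, which is a BRST
cohomology. The non-real groups are expected to govern the $\calN=3$ theories. In particular, the
S-fold theories of \cite{GR,AT} are labeled by groups $G(m,1,n)$ and $G(m,m,n)$. For these there is
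no BRST description, and the existence of $\calW_G$ is the first problem.

The group $\Z_2$ was treated by Adamovi\'{c} \cite{Ada}. Explicit constructions were given in
\cite{BMR} for the cyclic and dihedral groups, the Coxeter groups of rank three, and $G(3,1,2)$.
Arakawa, Kuwabara and M\"{o}ller \cite{AKM} treated the symmetric groups by means of the Hilbert
scheme; see \cite{He} for strong generation in type $A$. To our knowledge, no construction has been
published for an irreducible non-real group of rank greater than two.

Our starting point is the work of Genra and Kuwabara \cite{GK}. They view the subregular
$\calW$-algebra of type $A$ as an intersection of kernels of screening operators, exhibit generators
in these kernels, and recover a deformation of the Kleinian singularity $\C^2/\Z_N$ from the $C_2$
Poisson algebra. We pursue the same plan for the quotients $(V\oplus V^*)/G$. In
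Section~\ref{sec:def} we define $\calW_G$ as the kernel of screening operators on the chiral de Rham
complex of $V/G$; in rank one the operator goes back to \cite{Ada,BMR}. The chiral generators and
the superconformal currents lie in the kernel for simple reasons. The difficulty is to find the
antichiral generators, and we call $G$ admissible if they exist.

In Section~\ref{sec:rank-one} we write them down for cyclic groups, and deduce that real groups are
admissible. In Section~\ref{sec:simple} we show that, for admissible $G$, the algebra $\calW_G$ is
simple and is generated by the predicted fields (Theorem~\ref{thm:simple}). The arguments there are
modeled on those for invariant differential operators in \cite{LS,BEG}.

The non-real groups of higher rank are treated in the next two sections. In
Section~\ref{sec:rank-two} we prove that $G$ is admissible as soon as its parabolic subgroups of
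rank two are (Theorem~\ref{thm:reduction}). This settles $G(m,m,n)$, $G_{24}$, $G_{27}$, $G_{29}$,
$G_{33}$ and $G_{34}$. In Section~\ref{sec:interp} we obtain $G(m,1,n)$ by evaluating the generators
for $G(m,m,N)$ at the fractional rank $N=n+1-1/m$ (Theorem~\ref{thm:main}). Interpolation in the rank
is an idea of Deligne \cite{Del}; compare the universal $\calN=4$ algebra of \cite{BM}.

In Section~\ref{sec:C2} we show that $(V\oplus V^*)/G$ is the normalization of an irreducible
component of the associated variety, and that it equals this component for $G(m,1,n)$ and $G(3,3,n)$
(Theorem~\ref{thm:C2}). We do not prove the whole conjecture. Finite \emph{strong} generation, and
the absence of other components, are left open, and we make no claim about the remaining groups.

\section{The vertex algebra $\calW_G$ and screening operators}
\label{sec:def}

Vertex algebra will mean vertex superalgebra over $\C$. Let $G\subset GL(V)$ be a finite group
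generated by complex reflections; we allow $V^G\neq0$. For a reflecting hyperplane $H=\Ker\alpha_H$,
let $p_H$ be the order of its pointwise stabilizer. Put
\[
\Jac=\prod_H\alpha_H^{p_H-1},\qquad \Delta=\prod_H\alpha_H^{p_H},\qquad V^\circ=\{\Delta\ne0\}.
\]
Let $y_1,\dots,y_r$ be basic invariants, of degrees $d_1,\dots,d_r$. They are coordinates on $B=V/G$.

We recall the chiral de Rham complex \cite{MSV}. For a smooth affine variety $U$ with \'{e}tale
coordinates $y_i$, the vertex algebra $\Omega(U)$ is generated by $\calO(U)$, even fields $\gamma_i$
and odd fields $b_i$, $c_i$, with
\[
\gamma_i(z)f(w)\sim\frac{(\partial f/\partial y_i)(w)}{z-w},\qquad
c_i(z)b_j(w)\sim\frac{\delta_{ij}}{z-w}.
\]
By means of the creation operators, we identify $\Omega(U)$ with the free supercommutative
$\calO(U)$-algebra on $\partial^{k+1}y_i$, $\partial^k\gamma_i$, $\partial^kb_i$, $\partial^kc_i$
($k\ge0$). Juxtaposition denotes the product in this algebra. The differential $\dd$ is the odd
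derivation with $\dd y_i=b_i$ and $\dd c_i=\gamma_i$. \'{E}tale maps induce homomorphisms commuting
with $\dd$, under which $c_i$ transforms as $\partial/\partial y_i$. The \emph{order} is the degree in
the $\gamma_i$, $c_i$ and their derivatives. The filtration by order does not depend on the
coordinates, and $\gr\Omega(U)$ is a Poisson vertex algebra. The \emph{symbol} of an element is its
leading term.

For linear coordinates $x_i$ on $V$, we write $\pi_i$, $\xi_i$, $\theta_i$ in place of $\gamma_i$,
$b_i$, $c_i$, and put $\eta_i=\partial\theta_i$. The screening operators are
\[
\scr_i=(\dd x_i)_{(0)}=\partial/\partial\theta_i .
\]
They anticommute with $\dd$. For $U\subset V$, their joint kernel $\calF(U)\subset\Omega(U)$ is
generated by $\calO(U)$ and the $\pi_i,\xi_i,\eta_i$. We put $\calF=\calF(V^\circ)$,
$\calS=\gr\calF(V)$ and $\calS^\circ=\gr\calF=\calS[\Delta^{-1}]$.

\begin{definition}
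For $U$ affine and \'{e}tale over $B$, let $\calW(U)\subset\Omega(U)$ consist of the elements whose
pullback to $U\times_BV^\circ$ is killed by all $\scr_i$. We set
$\calW=\calW_G=\calW(B)=\Omega(B)\cap\calF$.
\end{definition}

Note that $\Omega(B)$ is the $\beta\gamma bc$-system of rank $r$. The $\scr_i$ commute with all modes of
the $y_j$. By flatness,
\begin{equation}\label{eq:base-change}
\calW(U)=\calO(U)\otimes_{\calO(B)}\calW,\qquad \gr\calW(U)=\calO(U)\otimes_{\calO(B)}\gr\calW .
\end{equation}

We grade these algebras by triples $(w,\bw,e)$, where
\[
\deg x_i=(0,1,0),\quad\deg\pi_i=(1,0,0),\quad\deg\xi_i=(1,1,1),\quad\deg\theta_i=(0,0,-1),
\]
and $\partial$ has degree $(1,1,0)$. The mode $a_{(n)}$ has degree $\deg a-(n+1,n+1,0)$. We always have
$w\ge0$, and the homogeneous components $\calW_{w,\bw,e}$ are finite-dimensional. The part of $\calW$
with $w=0$ is $\calO(B)$. The elements
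\[
Q=\sum_ib_i\gamma_i,\qquad
\bQ=\partial\Bigl(\sum_id_iy_ic_i\Bigr)-\sum_i\partial y_i\,c_i
\]
generate the standard $\calN=2$ superconformal structure on $\Omega(B)$ \cite{BMR}, with $Q_{(0)}=\dd$.
Its conformal vector $T$ and current $J$ have modes $L_n$ and $J_n$, with $L_0=(w+\bw)/2$ and
$J_0=\bw-w$, and the central charge is $c=-3\sum_i(2d_i-1)$. In linear coordinates,
\begin{equation}\label{eq:Q}
Q=\sum_i\xi_i\pi_i\pm\partial\,\dd\log\Jac,\qquad \bQ=\sum_ix_i\eta_i,
\end{equation}
with a universal sign \cite[Theorem 4.2]{MSV}. Thus $Q,\bQ,J,T\in\calW$. Moreover,
\begin{equation}\label{eq:L1}
L_1\calW_{1,1,0}=0 .
\end{equation}
Indeed, $L_1$ is proportional to $[Q_{(1)},\bQ_{(1)}]$. These two operators map $\calW_{1,1,0}$ to
$\calW_{1,0,1}$ and $\calW_{0,1,-1}$. The first space consists of one-forms of degree zero on $B$, so
both spaces vanish.

An element $a\in\calF$ of degree $(w,\bw,0)$ has order at most $w$. Its part of order $w$ is a function
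$\calP(a)$ of $x$ and $\pi$ alone. We set $\calP(a)=0$ if $e\neq0$. The mode $o(a)=a_{(w-1)}$ acts on
$\calO(V^\circ)$ as a differential operator of order at most $w$, with symbol $\calP(a)$ in order $w$.

\begin{definition}
An \emph{antichiral lift} of a homogeneous $P\in\C[V^*]^G$ is an element $\overline P\in\calW$ of degree
$(\deg P,0,0)$ with symbol $P(\pi)$. The group $G$ is \emph{admissible} if every such $P$ has an
antichiral lift.
\end{definition}

It suffices to lift a set of basic invariants $P_1,\dots,P_r$ of $V^*$; we write $\by_i$ for their
lifts. Admissibility is preserved by products and by adding a trivial summand to $V$.

Finally we describe the local structure. A \emph{flat} is an intersection $L$ of reflecting
hyperplanes. Its pointwise stabilizer $G_L$ is a reflection group, called parabolic. Write
$V=L^\perp\oplus L$ using an invariant Hermitian form, and let $\calW^L$ be the algebra attached to $G_L$
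acting on $L^\perp$. Put $\delta_L=\prod_{H\not\supset L}\alpha_H^{p_H}$ and
$L^\circ=L\cap\{\delta_L\ne0\}$. The variety $U_L=\{\delta_L\neq0\}/G_L$ is \'{e}tale over $B$ and open in
$V/G_L$. The screening operators are the same for $G$ and $G_L$, and so
\begin{equation}\label{eq:local}
\calW_L:=\calW(U_L)=\bigl(\calW^L\otimes\calF(L)\bigr)[\delta_L^{-1}]\subset\calF .
\end{equation}
Expanding $\delta_L^{-1}$ in the coordinates of $L^\perp$, we write any $a\in\calF$ as a series of terms
that are homogeneous under dilation of $L^\perp$. We call this the \emph{expansion along $L$}. It
respects all the products $a_{(n)}b$.

\begin{lemma}\label{lemma:local}
(1) An element of $\calF^G$ lies in $\calW$ if and only if it lies in $\calW_H$ for all $H$.

(2) An element of $\calF^{G_L}$ lies in $\calW_L$ if and only if all terms of its expansion along $L$ lie
in $\calW^L\otimes\calF(L^\circ)$.
\end{lemma}
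\begin{proof}
In the coordinates of $V/G$, respectively $V/G_L$, the element has finitely many coefficients, and the
question is whether they have poles along the discriminant. This can be tested at its generic points,
which gives (1). In (2), every component of the discriminant of $G_L$ contains $L$, so it can be tested
on the expansion.
\end{proof}

\section{Antichiral generators of cyclic and real groups}
\label{sec:rank-one}

\begin{proposition}\label{prop:cyclic}
For $G=\Z_p$ acting on $\C$, $p\geq2$, there is a $\dd$-exact antichiral lift $\by$ of $\pi^p$ with
$o(\by)=x^{1-p}(d/dx)^px^{p-1}$.
\end{proposition}
\begin{proof}
Let $y=x^p$. Write $y(t)=\sum_{k\ge0}t^k\partial^ky/k!$, and similarly $\gamma(t)$ and $c(t)$. For a
series $\Phi$ in $t^{-1}$, put $\langle\Phi,c\rangle=\Res_t\Phi(t)c(t)$. Let $[\;]_{<p}$ denote truncation
of a power series in $t$, and set
\[
\Phi=-\frac{[(t-\epsilon)^py(t)]_{<p}}{(t-\epsilon)^p},\qquad
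\kappa=\frac{p\,t^p}{\epsilon^p(t-\epsilon)^{p+1}},
\]
expanded as Laurent series in $\epsilon$. Then $\Phi=O(\epsilon)$, and
\[
y(t)+\Phi=\Bigl(\frac{t\,g(t)}{t-\epsilon}\Bigr)^p
\]
for a power series $g$ in $t$ and $\epsilon$ with constant term $x$. Hence
$s:=\Res_t(y(t)+\Phi)^{1/p}=\epsilon g(\epsilon)$, and $s^p$ is the leading coefficient of the pole of
$\Phi$ at $t=\epsilon$. As a rational function of $t$, $\partial_\epsilon\Phi$ vanishes at infinity,
vanishes to order $p$ at $0$, and has a single pole, of order $p+1$, at $\epsilon$. Comparing leading
coefficients gives $\partial_\epsilon\Phi=s^p\kappa$. Define
\[
\Lambda=\exp(-\dd\langle\Phi,c\rangle),\qquad\iota=\langle\kappa,c\rangle,\qquad
a=\dd\Res_\epsilon(\iota\Lambda)=\Res_\epsilon\langle\kappa,\gamma\rangle\Lambda .
\]
Then $a\in\Omega(B)$ has degree $(p,0,0)$. Also $\dd\Lambda=0$ and
$\partial_\epsilon\Lambda=-\dd(s^p\iota)\Lambda$.

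The annihilation modes of $y$ and $b$ act as $y_{(k)}=-\partial/\partial\gamma_k$ and
$b_{(k)}=\partial/\partial c_k$, where $\gamma_k,c_k$ are the coefficients of $t^k$. So the fields of $y$
and $b$ at $t$ act on $\Lambda$ as multiplication by $y(t)+\Phi$ and $\dd(y(t)+\Phi)$. On $\iota\Lambda$,
the field of $b$ gives the additional term $\kappa\Lambda$. Since $\scr$ is the residue of the field
$\frac1py^{1/p-1}b$, we obtain
\[
\scr(\iota\Lambda)=s^{-p}(\partial_\epsilon s)\Lambda+(\dd s)\,\iota\Lambda .
\]
Integration by parts gives
\[
\Res_\epsilon s^{-p}(\partial_\epsilon s)\Lambda
=\frac1{p-1}\Res_\epsilon s^{1-p}\partial_\epsilon\Lambda
=\frac{-1}{p-1}\Res_\epsilon\bigl(p\,(\dd s)\iota+s\,\dd\iota\bigr)\Lambda .
\]
Thus $\scr\Res_\epsilon(\iota\Lambda)=-\frac1{p-1}\Res_\epsilon\dd(s\iota)\Lambda$. This is $\dd$-closed,
so $\scr a=0$ and $a\in\calW$.

To compute $o(a)$ on functions, we drop the fermions and substitute $y(t)=y$ and
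$\gamma(t)=(1+t)^{-1}\partial_y$, with $\partial_y$ acting first. Then $\Lambda$ becomes the substitution
$y\mapsto y+\Phi(-1)=y(1+\epsilon)^{-p}$, and $\langle\kappa,\gamma\rangle$ becomes
$p\epsilon^{-p}(1+\epsilon)^{-p-1}\partial_y$. Hence
\[
o(a)y^n=pn\Res_\epsilon\frac{y^{n-1}}{\epsilon^{p}(1+\epsilon)^{pn+1}}
=\frac{(-1)^{p-1}}{(p-1)!}\,pn(pn+1)\cdots(pn+p-1)\,y^{n-1}.
\]
So $\by=(-1)^{p-1}(p-1)!\,a$ has the stated zero mode, and therefore the symbol $\pi^p$.
\end{proof}

For $p=2$ one finds $\by=4y\gamma^2+4bc\gamma-6\partial\gamma$, a multiple of the current in \cite{Ada}.

\begin{proposition}\label{prop:real}
Real reflection groups are admissible.
\end{proposition}
\begin{proof}
For $\Z_2$ we have $\by=\dd\Theta$ with $\Theta$ of degree $(1,0,-1)$. So $\Theta$ is a combination of
$\theta\pi$, $\eta/x$ and $\theta\,\partial x/x^2$. The last does not occur, because
$\dd\scr\Theta=0$. Thus $\by=\pi^2+\nu\,\dd(\eta/x)$ for a constant $\nu$.

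In general, let $x_H$, $\eta_H$ be the components along a unit normal of $H$, and consider the invariant
element
\[
K=(\pi,\pi)+\nu\sum_H\dd(\eta_H/x_H).
\]
Fix $H$. The element $(\pi,\pi)+\nu\,\dd(\eta_H/x_H)$ lies in $\calW^H\otimes\calF(H)$. The sum
$\sum_{H'\ne H}\eta_{H'}/x_{H'}$ is $G_H$-invariant and has no pole along $H$. It is therefore an
$\calO(U_H)$-linear combination of $x_H\eta_H$ and the components of $\eta$ along $H$. By \eqref{eq:Q},
these lie in $\calW_H$, which is stable under $\dd$. So $K\in\calW$ by Lemma~\ref{lemma:local}. Finally,
$(K_{(0)})^{d_i}y_i$ has degree $(d_i,0,0)$ and symbol $2^{d_i}d_i!\,y_i(\pi)$.
\end{proof}

\section{Simplicity and generators}
\label{sec:simple}

\begin{lemma}\label{lemma:socle}
Suppose that there are antichiral lifts $\by_i$ with $o(\by_i)=\Jac^{-1}P_i(\partial_x)\Jac$. Let
$\calW'$ be the subalgebra generated by $Q$, $\bQ$, the $y_i$ and the $\by_i$.

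(1) Every nonzero $\calW'$-submodule of $\calF^G$ contains $\One$.

(2) Let $\calB$ be a graded vertex subalgebra with $\calW'\subset\calB\subset\calF^G$,
$\calB_{0,0,0}=\C$ and $L_1\calB_{1,1,0}=0$. Then $\calB=\calW'$.

(3) $\calW=\calW'$ is simple. It has a nondegenerate invariant form, which pairs $\calW_{w,\bw,e}$ with
$\calW_{\bw,w,-e}$.
\end{lemma}
\begin{proof}
(1) Take $u\ne0$ in the submodule, homogeneous for $L_0$ and $J_0$. If its symbol involves
$\partial^n\pi$, with $n$ maximal, then some $y_{i(n)}u$ is nonzero and has smaller order, because the
differentials of the $y_i$ are independent on $V^\circ$. If the symbol involves derivatives of $\eta$ but
none of $\pi$, a mode of some $\dd y_i$ does the same. So we may assume that $u$ has order zero.

Apply $\deg P_j-1$ operators $y_{i(0)}$ to $\by_j$. This gives elements $v\in\calW'$ with $w=1$ and symbol
$\sum_lv_l(x)\pi_l$. The vector fields $(v_l)$ span the tangent space at each point of $V^\circ$, since the
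gradients $\nabla P_j(\pi)$, $\pi\in V^*$, span $V$. Also $\bQ_{(0)}v=\pm\sum_lv_l\eta_l$. If $u$ involves
$\partial^n\xi$, with $n$ maximal, then some $(\bQ_{(0)}v)_{(n+1)}u$ is nonzero. If $u$ involves no $\xi$,
and involves $\partial^nx$ with $n\ge1$ maximal, then some $v_{(n)}u$ is nonzero. Both operations lower $w$
and keep the order zero. We thus reach a function. Multiplying by a power of $\Delta$, we get a nonzero
homogeneous polynomial $f$ in the submodule.

Choose $f$ of minimal degree. Then $P_i(\partial_x)(\Jac f)=0$ for all $i$. Harmonic polynomials have
degree at most $\deg\Jac$, so $f$ is constant.

(2) Since $w\ge0$, the graded dual $\calB^\vee$ is a $\calW'$-module by the usual contragredient formula.
The coefficient of $\One$ is a vector in $\calB^\vee$ killed by $L_{-1}$. Such a vector generates a
homomorphism $\calW'\to\calB^\vee$ \cite{Li}, that is, an invariant pairing $\calW'\times\calB\to\C$. It
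pairs the degrees $(w,\bw,e)$ and $(\bw,w,-e)$. By (1), $\calW'$ is simple, so the pairing is nondegenerate
on $\calW'$. The components of $\calW'$ are finite-dimensional, so $\calB=\calW'\oplus\calW'^\perp$. The
submodule $\calW'^\perp$ does not contain $\One$, and vanishes by (1).

(3) Apply (2) to $\calB=\calW$, using \eqref{eq:L1}.
\end{proof}

By Proposition~\ref{prop:cyclic}, the lemma applies to cyclic groups. This has consequences for every $G$.

\begin{proposition}\label{prop:symbols}
For any $G$, we have $\gr\calW\subset\calS$. In particular $\bw\ge0$ on $\calW$, and an element with
$\bw=0$ is determined by its symbol, which is a polynomial in $\pi$. For $a\in\calW$ with $e=0$, the
operator $\Jac\,o(a)\Jac^{-1}$ has polynomial coefficients.
\end{proposition}
\begin{proof}
First let $G=\Z_p$. Since $w\ge0$, Lemma~\ref{lemma:socle}~(3) gives $\bw\ge0$. The modes $\by_{(n)}$,
$n\ge0$, lower $\bw$, so all sufficiently long products of them kill a given $a$. They act on symbols by
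commuting derivations of the form
\[
\sum_{j\ge0}c_{n,j}\,\partial^j(\pi^{p-1})\,\frac{\partial}{\partial(\partial^{n+j}x)},
\qquad c_{n,0}\ne0 .
\]
On functions of finitely many $\partial^kx$, the derivation $\partial/\partial x$ is a linear combination of
these, with coefficients rational in $\pi,\partial\pi,\dots$. So a power of $\partial/\partial x$ kills the
symbol of $a$, which therefore has no pole.

Next, $[o(\by),o(a)]=\sum_j\binom{p-1}jo(\by_{(j)}a)$. Hence $x^{p-1}o(a)x^{1-p}$ is killed by a power of
$\operatorname{ad}(d/dx)^p$. The leading coefficient of such an operator is a polynomial. Operators with
polynomial coefficients have the same nilpotence property, so by induction on the order all coefficients
are polynomials.

For general $G$, \eqref{eq:local} and Lemma~\ref{lemma:local}~(2) now show that neither the symbol of $a$
nor $\Jac\,o(a)\Jac^{-1}$ has a pole along any $H$. The statements on $\bw$ follow, because $\bw>0$ on all
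generators of $\calS$ except the $\pi_i$.
\end{proof}

\begin{theorem}\label{thm:simple}
If $G$ is admissible, then $\calW_G$ is simple and self-dual, and it is generated by $Q$, $\bQ$,
$y_1,\dots,y_r$ and $\by_1,\dots,\by_r$. The $y_i$ are chiral primary and the $\by_i$ are antichiral
primary fields.
\end{theorem}
\begin{proof}
The operator $\Jac\,o(\by_i)\Jac^{-1}$ has polynomial coefficients, order $\deg P_i$ and degree
$-\deg P_i$. So it equals $P_i(\partial_x)$, and Lemma~\ref{lemma:socle} applies. The positive
superconformal modes, and $\bQ_{(0)}y_i$, $Q_{(0)}\by_i$, give zero because $\calW$ vanishes in the
corresponding degrees.
\end{proof}

\section{Reduction to rank two}
\label{sec:rank-two}

We construct antichiral lifts by successive approximation in the order. The obstructions are first
removed near the flats of codimension two, and then vanish globally for reasons of degree.

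Put $\calR=\calP(\calW)$. This is a Poisson subalgebra of $\C[V\oplus V^*]^G$ contained in $\gr\calW$. If
$G$ is admissible, it contains $\C[V]^G$ and $\C[V^*]^G$, so $\C[V\oplus V^*]$ is finite over $\calR$.

\begin{lemma}\label{lemma:torsion}
Let $G$ be admissible, with $\dim V=2$ and $V^G=0$. Put $C=\bigcap_H\gr\calW_H$. Then every homogeneous
$R\in\C[V^*]^G$ of positive degree acts locally nilpotently on $C/\gr\calW$.
\end{lemma}
\begin{proof}
By Proposition~\ref{prop:symbols} and \eqref{eq:local}, $C\subset\calS^G$. Let $M$ be the part of
$C/\gr\calW$ on which $e$ and $w-(\text{order})$ take fixed values. It is a finitely generated
$\calR$-module. For $P\in\C[V^*]^G$, the derivation $\{P,\;\}$ of $\calR$ acts compatibly on $M$, through
$\overline P_{(0)}$. Hence the radical $I$ of the annihilator of $M$ is stable under $\{P,\;\}$.

The $U_H$ cover $B\setminus\{0\}$, and $M$ vanishes on each of them by \eqref{eq:base-change}. So
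$y_i\in I$. Applying $\{P,\;\}$ $d_i$ times, we get $y_i(\nabla P(\pi))\in I$ for all $i$ and all
homogeneous $P$. By Euler's identity, the only common zero of these polynomials is $\pi=0$. Thus $R\in I$.
\end{proof}

\begin{theorem}\label{thm:reduction}
If all parabolic subgroups of rank two of $G$ are admissible, then $G$ is admissible.
\end{theorem}
\begin{proof}
Let $P\in\C[V^*]^G$ be homogeneous of degree $d$. We show, by descending induction on $k\le d-1$, that
there is $a\in\calF^G$ of degree $(d,0,0)$ and symbol $P$ such that, for every $H$,
\begin{equation}\label{eq:approx}
a=a_H+u_H,\qquad a_H\in\calW_H,\quad u_H\text{ of order at most }k .
\end{equation}
For $k=d-1$, take $a=P(\pi)$ and use Proposition~\ref{prop:cyclic}. For $k=-1$, the assertion says that
$a\in\calW$.

Assume \eqref{eq:approx}, with $a_H$ and $u_H$ homogeneous. Let $f_H\in\calS^\circ$ be the part of $u_H$ of
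order $k$. It suffices to find a homogeneous $G$-invariant $g\in\calS^\circ$ with $f_H-g\in\gr\calW_H$ for
all $H$, since then $a-g$ satisfies \eqref{eq:approx} for $k-1$.

\smallskip\noindent\emph{Step 1.} Let $L$ be a flat of codimension two. For $H\supset L$, write
$\pi=(\pi_\perp,\pi_\parallel)$ according to $V=H^\perp\oplus H$. Choose a homogeneous $G_L$-invariant $R$ of
positive degree on $(L^\perp)^*$ that is nonzero on the line $\pi_\perp=0$ for each $H\supset L$. We claim
that, after replacing $R$ by a power, there is $g_L\in(\calS^\circ)^{G_L}$ with
\begin{equation}\label{eq:gL}
Rf_H-g_L\in\gr\calW_H\qquad\text{for all }H\supset L .
\end{equation}

As $G_L$ is admissible, $P$ and $R$ have antichiral lifts $a_L$ and $\overline R$ in
$\calW^L\otimes\calF(L)$. Put $u=a-a_L$. Then $u-u_H\in\calW_H$ for all $H\supset L$. Suppose that $u$ has
order greater than $k$. Its symbol then lies in
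\[
\bigcap_{H\supset L}\gr\calW_H=\bigl(C\otimes\gr\calF(L)\bigr)[\delta_L^{-1}],
\]
where $C$ refers to $G_L$. By Lemma~\ref{lemma:torsion}, for some $j$ the symbol of
$(\overline R_{(-1)})^ju$ is the symbol of some $u'\in\calW_L$. Replace
\[
u,\quad u_H,\quad k\qquad\text{by}\qquad
(\overline R_{(-1)})^ju-u',\quad(\overline R_{(-1)})^ju_H,\quad k+j\deg R .
\]
The relations $u-u_H\in\calW_H$ persist, $f_H$ is multiplied by $R^j$, and the excess of the order of $u$
over $k$ decreases. After finitely many steps $u$ has order at most $k$. Its part of order $k$ is the
required $g_L$.

\smallskip\noindent\emph{Step 2.} We find $g$ such that $f_H-g$ has no pole along $H$, for every $H$. The
Cousin complex of $\calO_V$ is exact. So prescribed polar parts along the hyperplanes come from a function
in $\calO(V^\circ)$ as soon as their obstruction in the local cohomology group $H^2_L(\calO_V)$ vanishes at
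the generic point of each flat $L$ of codimension two.

The algebra $\calS^\circ$ is the tensor product of $\calO(V^\circ)$ with a free supercommutative algebra $A$
containing $\pi$. The obstruction for $(f_H)$ lies in $H^2_L(\calO_V)\otimes A$. It is killed by $R$, by
\eqref{eq:gL}, because elements of $\gr\calW_H$ have no pole along $H$. Multiplication by $R$ is injective on
$A$, so the obstruction vanishes. This gives $g$, which we may take homogeneous. The polar parts of the $f_H$
depend only on $a$ and are permuted by $G$, so by averaging we may take $g$ invariant.

\smallskip\noindent\emph{Step 3.} Fix $H$ and put
\[
N=\bigl(\gr\calF(H^\perp)\bigr)^{G_H}\big/\gr\calW^H .
\]
We have $\bw>0$ on $N$, by Proposition~\ref{prop:cyclic}. By \eqref{eq:base-change}, $\alpha_H^{p_H}$ acts
locally nilpotently on $N$. Inverting $\delta_H$ on $N\otimes\gr\calF(H)$ is therefore the same as inverting
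its restriction to $H$. So $f_H-g$ has a class
\[
[f_H-g]\in\calS[\delta_H^{-1}]^{G_H}\big/\gr\calW_H=N\otimes\gr\calF(H^\circ).
\]

Let $L\subset H$ be a flat of codimension two in $V$. By \eqref{eq:gL} and Step 2, $g_L-Rg$ has no pole
along any hyperplane containing $L$. Hence $R[f_H-g]=[g_L-Rg]$ has no pole along the divisor $L$ of $H$. Now
$R$ is the sum of the nonzero polynomial $R|_{\pi_\perp=0}$ in $\pi_\parallel$ and of terms that raise the
$w$-degree in $N$. Looking at the component of lowest $w$-degree in $N$, we see that $R$ acts injectively on
polar parts along $L$. So $[f_H-g]$ has no pole along any $L$, and it lies in $N\otimes\gr\calF(H)$. This
space has $\bw>0$, while $f_H-g$ has $\bw=0$. Thus $[f_H-g]=0$.
\end{proof}

\begin{proposition}\label{prop:order-two}
The groups $G(m,m,n)$, $G_{24}$, $G_{27}$, $G_{29}$, $G_{33}$ and $G_{34}$ are admissible.
\end{proposition}
\begin{proof}
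These groups are generated by $\dim V$ reflections, and all their reflections have order two. The first
property passes to parabolic subgroups \cite[Lemma 2.7]{Bes}; for $G(m,m,n)$ it is also clear by inspection.
So each parabolic subgroup of rank two is generated by two involutions, and is a real reflection group. Apply
Proposition~\ref{prop:real} and Theorem~\ref{thm:reduction}.
\end{proof}

\section{The groups $G(m,1,n)$ and interpolation in the rank}
\label{sec:interp}

Fix $m\ge2$. Write $\calW[N]\subset\calF[N]$ for the algebras of $G(m,m,N)$, whose hyperplanes are
$x_i=\zeta x_j$ with $\zeta^m=1$. An injection $\iota\colon\{1,\dots,s\}\to\{1,\dots,N\}$ gives a homomorphism
$\iota_*\colon\calF[s]\to\calF[N]$.

\begin{definition}
A sequence $a=(a_N)_{N\ge2}$ with $a_N\in\calW[N]$ is \emph{stable} if there are finitely many
$\alpha_s\in\calF[s]$ such that $a_N=\sum_s\sum_\iota\iota_*\alpha_s$ for all $N$. We denote by $\calU$ the span
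of the homogeneous stable sequences.
\end{definition}

Sorting pairs of injections by their overlap, we see that $\calU$ is a vertex algebra. It contains the power
sums $\sum_ix_i^{jm}$, and it contains $Q$ and $\bQ$ by \eqref{eq:Q}. Expand a stable sequence in the region
$|x_1|\gg|x_2|\gg\cdots$. The coefficient of a fixed monomial involving only the indices $1,\dots,n$ is a
\emph{polynomial in $N$} for $N\geq n$. Indeed, the contribution of $\iota$ depends only on which values are
taken in $\{1,\dots,n\}$, and where, and on the relative order of the other values. In particular
$\calU_{0,0,0}=\C[N]$.

To see that the antichiral generators are stable, we need a fact on partial fractions.

\begin{lemma}\label{lemma:fractions}
Let $f\in\calO(V^\circ)$ be homogeneous of degree $-n$, with order of vanishing at least $-n$ along every flat.
Then $f$ is a linear combination of fractions $1/(\alpha_{H_1}\cdots\alpha_{H_n})$.
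\end{lemma}
\begin{proof}
Write $f=\sum_Lf_L$, where $f_L$ is a sum of homogeneous terms $q/(\alpha_{H_1}\cdots\alpha_{H_j})$ with
$H_1\cap\dots\cap H_j=L$ and $q\in\calO(L)$. Suppose that some $f_L$ has a nonzero part $f'$ with $j>n$, and take
$L$ minimal. In the expansion along $L$, the flats strictly contained in $L$ contribute terms of order at least
$-n$. The flats not contained in $L$ contribute fractions on $L^\perp$ whose denominators do not span
$(L^\perp)^*$. By \cite[Theorem 1]{BV}, the span of such fractions meets the span of the reciprocals of spanning
products only in zero. So $f'$ cannot cancel, a contradiction. Thus $j\le n$ throughout, and homogeneity forces
$j=n$ and $q$ constant.
\end{proof}

\begin{lemma}\label{lemma:stable}
For $j\geq1$, the antichiral lifts $a_N\in\calW[N]$ of $\sum_i\pi_i^{jm}$ form a stable sequence.
\end{lemma}
\begin{proof}
Write $a_N=\sum_\mu f_\mu\,\mu$, with $f_\mu\in\calO(V^\circ)$ and $\mu$ a monomial in the other generators. Then
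$f_\mu$ has degree $-\bw(\mu)$, and $\bw(\mu)\le2w(\mu)=2jm$. Since $\bw\ge0$ on each $\calW^L$,
Lemma~\ref{lemma:local}~(2) shows that $f_\mu$ has order at least $-\bw(\mu)$ along each flat. By
Lemma~\ref{lemma:fractions}, $a_N$ is a polynomial in the $1/\alpha_H$ and the generators other than the $x_i$, and
each of its terms involves at most $5jm$ indices.

On such polynomials, let $\lambda_i$ send $x_i$ to infinity and the other variables of index $i$ to zero. The
$\lambda_i$ commute. The element $\lambda_Na_N$ is the coefficient of $\One$ in the expansion of $a_N$ along the
$N$-th coordinate axis. So for $N\ge3$ it lies in $\calW[N-1]$, and it equals $a_{N-1}$ by
Proposition~\ref{prop:symbols}. Now
\[
a_N=\sum_{I\subset\{1,\dots,N\}}\ \prod_{i\in I}(1-\lambda_i)\prod_{i\notin I}\lambda_i\,a_N .
\]
By symmetry, the summand for $I$ depends only on $|I|$ up to relabeling, and not on $N$. It vanishes for
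$|I|>5jm$, because $1-\lambda_i$ kills the terms that do not involve $i$.
\end{proof}

The central charge of $\calW[N]$ is $c(N)=-3N(1+m(N-1))$. It vanishes at
\[
k_0=1-1/m .
\]
Let $\varepsilon\colon\calU\to\C$ be the projection to $\calU_{0,0,0}=\C[N]$ followed by evaluation at $k_0$.

\begin{lemma}\label{lemma:counit}
The map $\varepsilon$ is a homomorphism of vertex algebras.
\end{lemma}
\begin{proof}
The ideal generated by $J$ contains $Q$, $\bQ$ and $T$, and hence every element of positive conformal weight. It is
spanned by the $u_{(l)}J$ with $u\in\calU$. So it suffices to prove $\varepsilon(u_{(l)}J)=0$ for $u$ of degree
$(l,l,0)$.

By skew-symmetry, $u_{(l)}J=\pm J_lu$, which is zero for $l=0$. For $l\ge1$, the relations
$[L_1,J_{i}]=-iJ_{i+1}$ and \eqref{eq:L1} show that $J_lu$ is a multiple of $J_1v$, where $v=L_1^{l-1}u$ has degree
$(1,1,0)$. For $N\ge3$ the group $G(m,m,N)$ is irreducible, so $\calW[N]_{1,1,0}=\C J$ by
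Proposition~\ref{prop:symbols}. Hence $v_N=f(N)J$, where $f$ is the coefficient of $x_1\pi_1$, a polynomial in $N$.
Then $J_1v=f(N)c(N)/3$ vanishes at $k_0$.
\end{proof}

Let $\calF'[n]$ be the algebra $\calF$ for $G(m,1,n)$, whose additional hyperplanes are $x_i=0$. Fix a homogeneous
basis $(u_\beta)$ of it. For $a\in\calU$, expand $a_{n+k}$ along the flat on which the last $k\geq2$ coordinates
vanish:
\begin{equation}\label{eq:cluster}
a_{n+k}=\sum_\beta u_\beta\otimes a^\beta_k .
\end{equation}
By Lemma~\ref{lemma:local}~(2), $a^\beta_k\in\calW[k]$. Expanding the elements $\alpha_s$ in the same way shows that
each sequence $a^\beta$ is stable, and that only finitely many of them have a given degree. We define
\[
\varphi_n\colon\calU\to\calF'[n],\qquad\varphi_n(a)=\sum_\beta\varepsilon(a^\beta)\,u_\beta .
\]
By Lemma~\ref{lemma:counit}, this is a graded homomorphism of vertex algebras. It is the value at $k=k_0$ of a
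polynomial in $k$, whose value $\varphi_{n,k}(a)$ at an integer $k\geq2$ is the coefficient of $\One\in\calW[k]$ in
\eqref{eq:cluster}. Any linear condition satisfied by all $\varphi_{n,k}(a)$ is therefore satisfied by
$\varphi_n(a)$. For instance, $\varphi_n(a)$ is invariant under $G(m,1,n)$.

\begin{lemma}\label{lemma:rank-one-image}
We have $\varphi_1(\calU)=\calW_{\Z_m}$.
\end{lemma}
\begin{proof}
Put $\calB=\varphi_1(\calU)$. It contains $y=x^m$. The Jacobian of $G(m,m,1+k)$ is $x_1^{mk}$ times the Jacobian of
$G(m,m,k)$ times a series with constant term $1$. Since $mk_0=m-1$, formula \eqref{eq:Q} shows that $\varphi_1$ maps
$Q,\bQ$ to the currents $Q,\bQ$ of $\calW_{\Z_m}$. From $\calU$, the algebra $\calB$ inherits the following
properties: $\bw\geq0$; $\bw=0$ implies $e=0$; $\calB_{0,0,0}=\C$; and $\calB_{1,1,0}=\C J$. By
Lemma~\ref{lemma:stable}, it contains an element $\by'$ of degree $(m,0,0)$ with symbol $\pi^m$.

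We claim that $\by'=\by$. Both elements are killed by $J_n$, $L_n$, $Q_{(n)}$ and $\bQ_{(n)}$ for $n\ge1$, for reasons
of degree. If they differ, the symbol $f$ of the difference is killed by the induced derivations. Suppose that $f$
involves one of
\[
\partial^nx,\qquad\partial^n\pi,\qquad\partial^{n-1}\xi,\qquad\partial^{n-1}\eta,
\]
with $n\ge1$ maximal. Up to nonzero factors, $J_n$ and $L_n$ act on $f$ as
$x\,\partial/\partial(\partial^nx)\mp\pi\,\partial/\partial(\partial^n\pi)$. So $f$ does not involve the first two
variables. Then $Q_{(n)}$ and $\bQ_{(n)}$ act on $f$ as nonzero multiples of
$\pi\,\partial/\partial(\partial^{n-1}\eta)$ and $x\,\partial/\partial(\partial^{n-1}\xi)$, so $f$ does not involve the
last two. Thus $f$ is a function of $x$ and $\pi$, and it has order $m$. But $\by'-\by$ has order less than $m$. This
proves the claim, and Lemma~\ref{lemma:socle}~(2) gives $\calB=\calW_{\Z_m}$.
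\end{proof}

\begin{proposition}\label{prop:image}
We have $\varphi_n(\calU)\subset\calW_{G(m,1,n)}$ for all $n$.
\end{proposition}
\begin{proof}
We use Lemma~\ref{lemma:local}. Let $H$ be a hyperplane $x_i=\zeta x_j$ with $i,j\le n$. Expanding
\eqref{eq:cluster} further along $H$ gives the expansion of $a_{n+k}$ along a flat with stabilizer
$\Z_2\times G(m,m,k)$. Hence $\varphi_{n,k}(a)\in\calW_H$ for all $k$, and so $\varphi_n(a)\in\calW_H$.

Let $H$ be $x_n=0$. Write $a_{(n-1)+k}=\sum_\beta u_\beta\otimes a^\beta_k$ as in \eqref{eq:cluster}, now with
$u_\beta\in\calF'[n-1]$. For each integer $k$, the expansion of $\varphi_{n,k}(a)$ along $H$ is
$\sum_\beta u_\beta\otimes\varphi_{1,k}(a^\beta)$. So the expansion of $\varphi_n(a)$ is
$\sum_\beta u_\beta\otimes\varphi_1(a^\beta)$. By Lemma~\ref{lemma:rank-one-image}, $\varphi_n(a)\in\calW_H$. The other
coordinate hyperplanes are conjugate to this one.
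\end{proof}

\begin{theorem}\label{thm:main}
Let $G$ be $G(m,1,n)$ or $G(m,m,n)$ for any $m$ and $n$, or one of $G_{24}$, $G_{27}$, $G_{29}$, $G_{33}$, $G_{34}$.
Then the joint kernel $\calW_G$ of the screening operators on the $\beta\gamma bc$-system $\Omega(V/G)$ is a simple,
self-dual $\calN=2$ vertex operator superalgebra of central charge $-3\sum_i(2d_i-1)$. It is generated by the
superconformal currents together with one chiral and one antichiral primary field of conformal weight $d_i/2$ for each
$i$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lemma:stable} and Proposition~\ref{prop:image}, the power sums $\sum_{i\le n}\pi_i^{jm}$ have antichiral
lifts for $G(m,1,n)$. They generate the invariants, so this group is admissible. The other groups are admissible by
Proposition~\ref{prop:order-two}, or by Proposition~\ref{prop:real} if $m=1$. Now apply Theorem~\ref{thm:simple}. The
conformal weight spaces are finite-dimensional because $w,\bw\ge0$ and $|e|\le w$.
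\end{proof}

\begin{remark}
The parabolic subgroups of rank two of $G_{25}$, $G_{26}$ and $G_{32}$ are $G_4$, $G(3,1,2)$ and products of cyclic
groups. By Theorem~\ref{thm:reduction}, these three groups are admissible if $G_4$ is. We have not settled $G_4$.
\end{remark}

\section{The $C_2$ Poisson algebra}
\label{sec:C2}

Let $\Ctwo{\calW}=\calW/\calW_{(-2)}\calW$ be Zhu's $C_2$ Poisson algebra. The spectrum of its reduced quotient is the
associated variety $X_\calW$. The map $\calP$ induces a surjection of Poisson algebras $\Ctwo{\calW}\to\calR$. Property
(vi) of the conjecture in \cite{BMR} states that $\calR=\C[V\oplus V^*]^G$. We need two lemmas.

\begin{lemma}\label{lemma:half}
If $f,g\in\calR$, then $f\circ g:=\sum_i(\partial f/\partial\pi_i)(\partial g/\partial x_i)\in\calR$.
\end{lemma}
\begin{proof}
Let $f=\calP(a)$ and $g=\calP(a')$ with $a,a'$ homogeneous. In order $w(a)$, the element $Q_{(0)}\bQ_{(0)}a$ is
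$\pm\sum_i(\partial f/\partial\pi_i)\partial\pi_i$ plus terms containing $\xi_i\eta_j$. Hence
$\calP\bigl((Q_{(0)}\bQ_{(0)}a)_{(1)}a'\bigr)=\pm f\circ g$.
\end{proof}

Put $p_{a,b}=\sum_ix_i^a\pi_i^b$.

\begin{lemma}\label{lemma:p22}
For $G=G(m,1,n)$ or $G(m,m,n)$, with $m\geq2$, we have $p_{2,2}\in\calR$.
\end{lemma}
\begin{proof}
For $m=2$, $p_{2,2}$ is a multiple of $p_{0,2}\circ(p_{0,2}\circ p_{4,0})$. Let $m\ge3$, and let $Z$ be the space of
$G(m,1,2)$-invariants in $\calW[2]_{2,2,0}$. The invariant form is nondegenerate on $Z$. Both $p_{1,1}^2$ and
$x_1x_2\pi_1\pi_2$ lie in $\calP(Z)$, so $Z_0=\calP^{-1}(\C p_{1,1}^2)\cap Z$ is a proper subspace.

The symbol of an element of $Z\cap\Ker\calP$ is a combination of $\sum x_i\partial\pi_i$, $\sum\pi_i\partial x_i$ and
$\sum\xi_i\eta_i$. The last is not in $\gr\calW[2]$, since in rank one
$\xi\eta=b\,\partial c+\frac{p-1}{p}\,bc\,\partial y/y$ has a pole. Therefore
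$Z\cap\Ker\calP=\C T\oplus\C\partial J$, and the form is nondegenerate on this space because $c\ne0$.

Let $Z_1\subset Z$ be spanned by the products $f_{(l)}\overline P$ of degree $(2,2,0)$, where $f$ and $P$ are homogeneous
$G(m,1,2)$-invariants. As $f$ and $\overline P$ are primary, invariance of the form and skew-symmetry give
$(z,f_{(l)}\overline P)=\text{const}\cdot(o(z)f,\overline P)$ for $z\in Z$, with a nonzero constant. So $z\perp Z_1$
implies $o(z)=0$, and hence $\calP(z)=0$. If $Z_1\subset Z_0$, then $Z_0^\perp\subset Z\cap\Ker\calP\subset Z_0$. This is
impossible, because $Z_0^\perp\neq0$ and the form is nondegenerate on $Z\cap\Ker\calP$. Thus some $f_{(l)}\overline P$
lies outside $Z_0$.

Writing $f$ and $P$ in power sums, we extend this element to a stable sequence $a$ with
\[
\calP(a_N)=A(N)p_{2,2}+A'(N)p_{1,1}^2,
\]
where $A,A'$ are polynomials and $A(2)\ne0$. For large $n$ we have $A(n)\ne0$ and $A(n+k_0)\ne0$. So $a_n$ and
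$\varphi_n(a)$ prove the assertion for large $n$. To pass from $n$ to $n-1$, take the coefficient of $\One$ in the
expansion along the last coordinate axis.
\end{proof}

\begin{theorem}\label{thm:C2}
If $G$ is admissible, then $\Spec\calR$ is an irreducible component of $X_\calW$, and its normalization is
$(V\oplus V^*)/G$. For $G=G(m,1,n)$ with $m\geq2$, and for $G=G(3,3,n)$, we have $\calR=\C[V\oplus V^*]^G$.
\end{theorem}
\begin{proof}
Under \eqref{eq:base-change}, the $(-2)$-nd product on $\calW(U)$ is a bidifferential operator in the functions, with
coefficients in $\calW_{(-2)}\calW$. Hence $\Ctwo{\calW(U)}=\calO(U)\otimes_{\calO(B)}\Ctwo{\calW}$. For $U=V^\circ$, this
is the tensor product of $\calO(V^\circ\times V^*)$ with the exterior algebra on $\xi,\eta$. By faithful flatness, the
kernel of $\Ctwo{\calW}\to\calR$ becomes nil after inverting $\Delta$, and
$\calR[\Delta^{-1}]=\calO(V^\circ\times V^*)^G$. So $\Spec\calR$ is the closure of the irreducible open subset
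$\{\Delta\ne0\}$ of $X_\calW$. The map $(V\oplus V^*)/G\to\Spec\calR$ is finite and birational, and its source is normal.

The invariants of $G(m,1,n)$ are generated by the $p_{a,b}$ with $a\equiv b\pmod m$. For both series, $\calR$ contains
$p_{jm,0}$, $p_{0,jm}$, $p_{1,1}$ and $p_{2,2}$. Since
\[
p_{2,2}\circ p_{a,b}=2a\,p_{a+1,b+1},\qquad p_{a,b}\circ p_{2,2}=2b\,p_{a+1,b+1},
\]
it contains all these $p_{a,b}$.

The invariants of $G(3,3,n)$ are $\bigoplus_{s=0,\pm1}\Sym^nM_s$, where $M_s$ is spanned by the $x^a\pi^b$ with
$a-b\equiv s\pmod3$. The summand $s=0$ has just been treated. By Lemma~\ref{lemma:half}, $\calR$ is stable under
$\sum_if(x_i,\pi_i)\,\partial/\partial x_i$ for $f\in M_1$. Apply $l\leq n$ such operators, for $f_1,\dots,f_l$, to
$x_1\cdots x_n\in\calR$. The result is a nonzero multiple of $f_1\cdots f_l\,x^{n-l}\in\Sym^nM_1$, plus products with more
than $n-l$ factors equal to $x$. By induction on $l$, $\Sym^nM_1\subset\calR$. Exchanging $x$ and $\pi$ gives the summand
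$s=-1$.
\end{proof}

\begin{thebibliography}{BLL+15}

\bibitem[Ada16]{Ada}
D.~Adamovi\'{c}. A realization of certain modules for the $N=4$ superconformal algebra and the affine Lie algebra
$A_2^{(1)}$. \emph{Transform. Groups}, 21:299--327, 2016.

\bibitem[AKM23]{AKM}
T.~Arakawa, T.~Kuwabara, and S.~M\"{o}ller. Hilbert schemes of points in the plane and quasi-lisse vertex algebras with
$\calN=4$ symmetry. arXiv:2309.17308.

\bibitem[AT16]{AT}
O.~Aharony and Y.~Tachikawa. S-folds and 4d $\calN=3$ superconformal field theories. \emph{JHEP}, 06:044, 2016.

\bibitem[BEG03]{BEG}
Y.~Berest, P.~Etingof, and V.~Ginzburg. Cherednik algebras and differential operators on quasi-invariants.
\emph{Duke Math. J.}, 118:279--337, 2003.

\bibitem[Bes15]{Bes}
D.~Bessis. Finite complex reflection arrangements are $K(\pi,1)$. \emph{Ann. of Math.}, 181:809--904, 2015.

\bibitem[BLL+15]{BLL}
C.~Beem, M.~Lemos, P.~Liendo, W.~Peelaers, L.~Rastelli, and B.~C. van Rees. Infinite chiral symmetry in four dimensions.
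\emph{Comm. Math. Phys.}, 336:1359--1433, 2015.

\bibitem[BM26]{BM}
F.~Bonetti and C.~Meneghelli. A universal W-algebra for $\calN=4$ super Yang-Mills. \emph{JHEP}, 09:021, 2026.

\bibitem[BMR19]{BMR}
F.~Bonetti, C.~Meneghelli, and L.~Rastelli. VOAs labelled by complex reflection groups and 4d SCFTs. \emph{JHEP},
05:155, 2019.

\bibitem[BV99]{BV}
M.~Brion and M.~Vergne. Arrangement of hyperplanes I: Rational functions and Jeffrey-Kirwan residue.
\emph{Ann. Sci. \'{E}cole Norm. Sup.}, 32:715--741, 1999.

\bibitem[Del07]{Del}
P.~Deligne. La cat\'{e}gorie des repr\'{e}sentations du groupe sym\'{e}trique $S_t$, lorsque $t$ n'est pas un entier
naturel. In \emph{Algebraic groups and homogeneous spaces}, 209--273. Tata Inst. Fund. Res., 2007.

\bibitem[GK18]{GK}
N.~Genra and T.~Kuwabara. Strong generators of the subregular $\calW$-algebra
$\calW^{K-N}(\mathfrak{sl}_N,f_{sub})$ and combinatorial description at critical level. arXiv preprint, 2018.

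\bibitem[GR16]{GR}
I.~Garc\'{\i}a-Etxebarria and D.~Regalado. $\calN=3$ four dimensional field theories. \emph{JHEP}, 03:083, 2016.

\bibitem[He26]{He}
Y.~He. Casimir multiplets suffice: strong generation in $\calN=4$ $SU(N)$ SYM. arXiv:2610.24594.

\bibitem[Li94]{Li}
H.~Li. Symmetric invariant bilinear forms on vertex operator algebras. \emph{J. Pure Appl. Algebra}, 96:279--297, 1994.

\bibitem[LS95]{LS}
T.~Levasseur and J.~T. Stafford. Invariant differential operators and an homomorphism of Harish-Chandra.
\emph{J. Amer. Math. Soc.}, 8:365--372, 1995.

\bibitem[MSV99]{MSV}
F.~Malikov, V.~Schechtman, and A.~Vaintrob. Chiral de Rham complex. \emph{Comm. Math. Phys.}, 204:439--473, 1999.

\end{thebibliography}

\end{document}
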